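# The speed of invasion under chemorepulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Fisher–KPP equation with a repulsive nonlocal drift of arbitrary strength and range. This includes the logistic Keller–Segel system with negative chemotaxis. We prove that compactly supported data spread at an exact speed $c^*$, give two dual variational formulas for it, and show that traveling waves exist precisely for $c\ge c^*$. Under a moment condition, the wave of each speed is unique. For the hyperbolic Keller–Segel equation, we prove the conjecture of Griette, Magal and Zhao that the sharp wave is the slowest one.

## 1. Introduction

Consider
$$u_t+(u\,K*u)_x=\varepsilon u_{xx}+f(u),\qquad f(u)=u(1-u),\qquad x\in\mathbb R, \tag{1}$$
with $\varepsilon\ge0$. The kernel $K\in L^1\cap L^\infty$ is nonzero and odd, and it is nonnegative and nonincreasing on $(0,\infty)$. When $\varepsilon=0$ we also assume that $K$ is absolutely continuous on $(0,\infty)$ with $K'<0$ a.e. Some statements use the condition
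$$\int_0^\infty x^2K(x)\,dx<\infty. \tag{M}$$
All these assumptions hold for the repulsive Keller–Segel system
$$u_t=\varepsilon u_{xx}+\chi(uv_x)_x+f(u),\qquad v-dv_{xx}=u,\qquad \chi,d>0, \tag{2}$$
where $K(x)=\frac{\chi}{2d}\operatorname{sgn}(x)e^{-|x|/\sqrt d}$.

A *wave* with speed $c\in\mathbb R$ is a measurable $U:\mathbb R\to[0,1]$ with $U(-\infty)=1$, $U(+\infty)=0$ and
$$\big(\varepsilon U'+(c-K*U)U\big)'+f(U)=0 \tag{3}$$
in distributions. It is *sharp* if it vanishes on a half-line.

### Previous results

Equation (1) has no pointwise comparison principle, and strong repulsion makes the linear prediction $2\sqrt\varepsilon$ for the speed false.

*Spreading, $\varepsilon=1$.* Hamel and Henderson [8] bounded the rate of spreading below by $2$ and above by explicit constants such as $2+\|K\|_1/2$. The existence of an exact spreading speed was left open; see also the overview in [13].

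*Waves, $\varepsilon=1$.*

- Henderson [10] constructed one wave for each choice of parameters, with speed $2$ for weak interactions. Stability for weak advection is studied in [11].
- For (2) with $d=1$, Shen [13], extending work of Salako and Shen, constructed monotone waves for $c>\sqrt{1+2\chi}+1/\sqrt{1+2\chi}$. She proved uniqueness above a further threshold, among waves with a prescribed tail.
- Griette, Henderson and Turanova [5] bounded the minimal speed from below in two singular limits, with partially matching upper bounds. They conjectured that the speeds form a half-line, and noted that no characterization of the minimal wave was known.
- Avery, Holzer and Scheel [2] constructed pushed and pulled fronts for small $d/\chi$. They left open whether the Cauchy problem selects them.

*Waves of (2), $\varepsilon=0$.* A discontinuous sharp wave was constructed in [4] for restricted parameters, and in [5] for all parameters. Griette, Magal and Zhao [6] constructed continuous waves for $c\ge\sqrt{\chi(1+\chi/d)}$. They conjectured that the sharp wave has the minimal speed, and left open the gap between the two speeds.

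### New results

Let $\mathcal X$ be the cone of nonincreasing functions in $L^1(0,1)$. We think of $X(s)$ as the position at which a profile has height $s$. Put $G(x)=\int_{|x|}^\infty K$ and
$$W_X(s)=\int_0^1G\big(X(s)-X(r)\big)\,dr,\qquad R_X(s)=\int_0^s f'(r)\big(X(r)-X(s)\big)\,dr,$$
$$F_X(s)=\frac{\varepsilon}{s|X'(s)|}+W_X(s)+\frac{R_X(s)}{s}.$$
Here $X'$ is the a.e. derivative. The first term is omitted if $\varepsilon=0$, and is otherwise $+\infty$ where $X'=0$. Let $\mathcal P$ be the set of bounded Borel probability densities with compact support in $(0,1)$. Define
$$c^*=\inf_{X\in\mathcal X}\operatorname*{ess\,sup}_{0<s<1}F_X(s),\qquad \Lambda(\mu)=\inf_{X\in\mathcal X}\int_0^1F_X\,\mu\,ds\quad(\mu\in\mathcal P).$$

**Theorem A (duality).** The infimum defining $c^*$ is finite and attained, and $c^*=\sup_{\mu\in\mathcal P}\Lambda(\mu)$.

**Theorem B (waves).** Let $\varepsilon\ge0$. A wave with speed $c$ exists if and only if $c\ge c^*$, and every wave is nonincreasing. Under (M) the following also hold.

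1. The wave of each speed is unique up to translation.
2. If $\varepsilon=0$, the wave of speed $c^*$ is sharp and discontinuous. All faster waves are positive and $C^1$.
3. If $\varepsilon>0$ and $c>2\sqrt\varepsilon$, then $U(x)\sim Ce^{-\lambda x}$ as $x\to+\infty$. Here $\lambda$ is the larger root of $\varepsilon\lambda^2-c\lambda+1=0$ if $c=c^*$, and the smaller root if $c>c^*$.

**Theorem C (spreading).** Let $\varepsilon>0$, and let $u$ solve (1) with nonzero compactly supported data $0\le u_0\le1$. Then
$$\lim_{t\to\infty}\ \inf_{|x|\le ct}u(t,x)=1\quad(0\le c<c^*),\qquad \lim_{y\to\infty}\ \sup_{t\ge1}\ \sup_{|x|\ge c^*t+y}u(t,x)=0 .$$

Section 9 deduces that (2) has a single transition from linear to nonlinear speed as $\chi$ increases, and that the lower limits in [5] are true limits. It also settles, by a separate short argument, a conjecture of [8] on attractive kernels. We do not prove convergence of $u$ to the wave profile, and we do not treat the Cauchy problem for $\varepsilon=0$.

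### Method

Xu, Ji, Mei and Yin [15] studied sharp fronts of a delayed porous medium equation by taking the height of the profile as the independent variable. The nonlocal delay term then depends monotonically on the phase trajectory. This allows comparison of waves and the use of Benguria–Depassier weights.

We apply this phase transform to the nonlocal velocity, which becomes $W_X$. It is monotone in $|X'|$, and it is also *convex* in $X$. When $K=0$, Theorem A reduces to versions of the principles of Hadeler–Rothe [7] and Benguria–Depassier [3]. We also use comparison of integrated masses, as in symmetrization theory [14], and a rearrangement argument in the spirit of [1].

## 2. The phase transform

Write $K(x)=J((x,\infty))$ for $x>0$, where $J\ge0$ is an even finite measure with no atom at $0$. Let $\kappa=J(\mathbb R)$. Then $\int|z|\,dJ<\infty$ and $G(x)=\int_{z>0}(z-|x|)_+\,dJ(z)$. When $\varepsilon=0$, $J$ has an a.e. positive density.

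For bounded $u$ we have
$$(K*u)'=\kappa u-J*u. \tag{4}$$
If moreover $u$ is integrable near $+\infty$ and $M(x)=\int_x^\infty u$, Fubini's theorem gives
$$K*u=J*M-\kappa M. \tag{5}$$

For $X\in\mathcal X$ let $U_X(x)=|\{s:X(s)>x\}|$ and $M_X(x)=\int_x^\infty U_X$. The layer-cake formula gives, at continuity points $s$ of $X$,
$$W_X(s)=(K*U_X)(X(s)),\qquad R_X(s)=\int_{X(s)}^\infty f(U_X)\,dx=\int_{(0,s)}f\,|dX|. \tag{6}$$
It also gives
$$M_X(x)=\int_0^1(X-x)_+\,dr=\max_{0\le s\le1}\int_0^s(X-x)\,dr. \tag{7}$$
We set $R_X(1)=R_X(1^-)=\int_0^1f'X=\int_{\mathbb R}f(U_X)$. A nonincreasing $X$ lies in $L^1$ exactly when $\int f\,|dX|<\infty$.

On $\mathcal X$, the quantities $|X'(s)|$, $|X(s)-X(r)|$ and $R_X(s)$ are linear in $X$. Since $G$ is convex on $[0,\infty)$, **the map $X\mapsto F_X$ is convex.**

Let $X_0(s)=\log\frac{1-s}{s}$, so that $|X_0'|=1/f$ and $R_{X_0}(s)=s$. Adding $\delta X_0$ to $X$ does not increase $W_X$. Displaying the dependence on $\varepsilon$, we obtain
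$$F^{\varepsilon+\varepsilon'}_{X+\delta X_0}\le F^\varepsilon_X+\delta+\varepsilon'/\delta\qquad(\delta>0,\ \varepsilon'\ge0). \tag{8}$$
Also, $F_{X+\delta X_0}$ is locally bounded in $(0,1)$. Taking $X=0$ gives $c^*(0)\le G(0)$, and (8) gives
$$c^*(\varepsilon)\le c^*(\varepsilon+\varepsilon')\le c^*(\varepsilon)+2\sqrt{\varepsilon'}. \tag{9}$$
In particular $c^*<\infty$.

## 3. Proof of Theorem A

Let $b=\sup\Lambda$. Clearly $b\le c^*$, so it suffices to find $X\in\mathcal X$ with $F_X\le b$ a.e.

Enumerate the nondegenerate closed intervals $I_i\subset(0,1)$ with rational endpoints, and put $\mu_i=\mathbf 1_{I_i}/|I_i|$. We claim that for each $n$ there is $X_n\in\mathcal X$ with
$$\int F_{X_n}\mu_i<b+1/n\qquad(i\le n). \tag{10}$$
Otherwise the nonempty convex set
$$\mathcal C=\Big\{y\in\mathbb R^n:\ \text{for some }X\in\mathcal X,\ y_i\ge\int F_X\mu_i\text{ for all }i\le n\Big\}$$
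misses the open convex set $\{\max y_i<b+1/n\}$. Separation gives a probability vector $p$ with $p\cdot y\ge b+1/n$ on $\mathcal C$. Apply this to $X+\delta X_0$, for which all the integrals are finite, and let $\delta\to0$ using (8). This gives $\Lambda(\sum p_i\mu_i)\ge b+1/n$, a contradiction.

Adding a constant to $X$ does not change $F_X$, so we may take $X_n(1/2)=0$. Since $R_{X_n}$ is nondecreasing and at most $F_{X_n}$, (10) implies
$$\limsup_n\int_{(0,s)}f\,|dX_n|\le b\qquad(s<1).$$
By Helly's theorem, a subsequence converges pointwise to a nonincreasing $X$ with $\int f\,|dX|\le b$. Thus $X\in\mathcal X$. Moreover $W_{X_n}\to W_X$, and $R_X\le\liminf R_{X_n}$ a.e.

On a rational interval $I=[\alpha,\beta]$, the Cauchy–Schwarz inequality gives
$$\frac1{|I|}\int_I\frac{ds}{s|X_n'|}\ge\frac{|I|}{\beta\,(X_n(\alpha)-X_n(\beta))}.$$
Hence (10) and Fatou's lemma yield
$$\frac{\varepsilon|I|}{\beta\,(X(\alpha)-X(\beta))}+\frac1{|I|}\int_I\Big(W_X+\frac{R_X}s\Big)ds\le b,$$
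with the first term omitted if $\varepsilon=0$. Shrinking $I$ to a differentiability point $s$ of $X$ gives $F_X(s)\le b$. ∎

## 4. The shape of a wave

Call $X\in\mathcal X$ *regular* if it is continuous and, when $\varepsilon>0$, of class $C^1$.

**Lemma 1.** Every wave of speed $c$ equals $U_X$ a.e. for a regular $X$ with $F_X\equiv c$ and $R_X(1)=c$. In particular it is nonincreasing, and $c\ge c^*$.

If $\varepsilon>0$, the wave is smooth and positive. If $\varepsilon=0$, there is $x_0\in(-\infty,\infty]$ such that it is positive and $C^1$ on $(-\infty,x_0)$ and zero beyond $x_0$. When $x_0$ is finite, $U(x_0^-)>0$.

*Proof.* Put
$$w=K*U,\qquad h=\frac{1+J*U}{1+\kappa},\qquad Q(x)=\int_x^\infty f(U).$$
The function $w$ is Lipschitz by (4), and $w(\pm\infty)=0$. If $\varepsilon>0$, elliptic regularity shows that $U$ is smooth with bounded derivatives, so $U'(\pm\infty)=0$. Integrating (3) gives
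$$-\varepsilon U'+wU+Q=cU,\qquad Q(-\infty)=c. \tag{11}$$
Wherever $U$ is a classical solution, (3) and (4) give
$$\varepsilon U''+(c-w)U'+(1+\kappa)U(h-U)=0. \tag{12}$$
For the representative of $U$ specified in each case below, let $\omega=\sup_{x\le y}(U(y)-U(x))$. Then
$$h(y)-h(x)\le\frac{\kappa}{1+\kappa}\,\omega\qquad(x\le y). \tag{13}$$

*Case $\varepsilon>0$.* Take the smooth representative. It is positive by ODE uniqueness in (12). Suppose $\omega>0$. By the limits at $\pm\infty$, the supremum is attained at some $x<y$, where $x$ is a local minimum and $y$ a local maximum. By (12), $U(x)\ge h(x)$ and $U(y)\le h(y)$. This contradicts (13), so $U$ is nonincreasing.

Differentiating (12), we see that $p=-U'\ge0$ satisfies
$$\varepsilon p''+(c-w)p'+q(x)p=(1+\kappa)Uh'\le0$$
with $q$ bounded. The strong maximum principle gives $U'<0$. So $X=U^{-1}$ is regular, and (6) and (11) give $F_X\equiv c=R_X(1)$.

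*Case $\varepsilon=0$.* Let $x_0=\inf\{Q=0\}$, with $\inf\emptyset=\infty$. On $(x_0,\infty)$ we have $U\in\{0,1\}$ a.e. On the part where $U=1$, (11) gives $w=c$, and hence $0=w'=\kappa-J*U$ a.e. But $J*U<\kappa$ everywhere, since $J$ has positive density. Thus $U=0$ a.e. beyond $x_0$, and $x_0>-\infty$.

On $(-\infty,x_0)$ we have $c-w\ge Q>0$. Take the representative $U=Q/(c-w)$ there, and $U=0$ on $[x_0,\infty)$. On $(-\infty,x_0)$ it is positive and continuous. As $J*U$ is continuous, it is also $C^1$ there.

We claim that $\sup_{[y,\infty)}h\ge U(y)$ for $y<x_0$. Suppose instead that $h\le U(y)-\eta$ on $[y,\infty)$ with $\eta>0$. Then (12) makes $U$ increasing on $[y,x_0)$, with $U'\ge\eta U(y)^2/Q$. Since $Q$ is Lipschitz and tends to $0$ at $x_0$, we have $\int_y^{x_0}dx/Q=\infty$. This contradicts $U\le1$.

Now let $x<y$ with $U(x)<U(y)$. At a minimum point $x'$ of $U$ on $[x,y]$ we have $U'(x')\ge0$, so $h(x')\le U(x')\le U(x)$. The claim and (13) give $U(y)-U(x)\le\frac\kappa{1+\kappa}\omega$. Hence $\omega=0$.

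The function $h$ is now strictly decreasing, so by (12) $U$ is not constant on any subinterval of $(-\infty,x_0)$. Its generalized inverse $X$ is therefore continuous. By (11), $R_X(1)=c$ and $F_X(s)=c$ for $s>U(x_0^-)$.

Finally suppose $x_0<\infty$. Then $0<c-w(x)=Q(x)/U(x)\le x_0-x$ for $x<x_0$, so $w(x_0)=c$. This gives $F_X(s)=c$ for $s\le U(x_0^-)$ as well. If $U(x_0^-)=0$, then $w'(x_0^-)=-J*U(x_0)<0$, which contradicts $w<c$ on the left of $x_0$. ∎

## 5. A comparison lemma

**Lemma 2.** Let $X,Y\in\mathcal X$ with $X$ regular. Suppose $F_X\ge c\ge F_Y$ a.e. and $R_X(1)\ge c$. If
$$A(s)=\frac1s\int_0^s(X-Y)\,dr$$
attains its supremum over $(0,1]$, then $X-Y$ is constant. In particular, $X-Y$ cannot tend to $-\infty$ as $s\to0$.

*Proof.* Add a constant to $Y$ so that $\max A=0$. Then $N(s)=\int_0^s(X-Y)\le0$. Let $s_0\in(0,1]$ be the largest zero of $N$.

Suppose $s_0<1$. Since $N$ has a maximum at $s_0$ and $X$ is continuous,
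$$Y(s_0^-)\le X(s_0)\le Y(s_0^+).$$
As $Y$ is nonincreasing, it is continuous at $s_0$, and $Y(s_0)=X(s_0)=:x_0$. We compare the three terms of $F$.

*Reaction.* Since $f''=-2$, integration by parts gives
$$R_X(s_0)-R_Y(s_0)=\int_0^{s_0}f'N'=2\int_0^{s_0}N\le0. \tag{14}$$

*Drift.* By (7), $M_X\le M_Y$, with equality at $x_0$. By (5) and (6),
$$W_X(s_0)-W_Y(s_0)=J*(M_X-M_Y)(x_0)\le0. \tag{15}$$

*Diffusion, if $\varepsilon>0$.* Every right neighborhood of $s_0$ contains a set of positive measure on which $|Y'|\le|X'|$. Otherwise
$$X(s)-Y(s)\ge\int_{s_0}^s(|Y'|-|X'|)>0$$
just to the right of $s_0$, contradicting $N\le0$. On these sets, the diffusion term of $F_X$ is at most that of $F_Y$.

Let $s\downarrow s_0$ in $F_X\ge F_Y$, along these sets if $\varepsilon>0$. We find that (14) and (15) are equalities. So $M_X(x_1)=M_Y(x_1)$ for some $x_1<x_0$. Put $s_1=U_X(x_1)$, which exceeds $s_0$ by continuity of $X$. Then
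$$M_X(x_1)=\int_0^{s_1}(X-x_1)\le\int_0^{s_1}(Y-x_1)\le M_Y(x_1).$$
Thus $N(s_1)=0$, contrary to the choice of $s_0$.

Hence $s_0=1$. From $R_Y(s)\le cs$ a.e. we get
$$0\le R_X(1)-R_Y(1)=2\int_0^1N,$$
so $N\equiv0$.

For the last assertion, $X-Y\to-\infty$ would force $A\to-\infty$ at $0$. Then $A$ would attain its supremum, although $X-Y$ is not constant. ∎

## 6. Existence for every $c\ge c^*$

We use the following fact. If a monotone $U:\mathbb R\to[0,1]$ solves (3) near $+\infty$ or $-\infty$, then its limit there is $0$ or $1$. Otherwise $\varepsilon U'+(c-K*U)U$ would grow linearly in modulus, although its averages over unit intervals are bounded.

First let $\varepsilon>0$ and $c>c^*$. Put $a=1/(2+2\kappa)$ and fix $L\ge1$.

**Step 1: a problem on a bounded interval.** Let $\theta\in[0,a]$. Let $V:[-L,L]\to[0,1]$ be continuous and nonincreasing, extended to $\mathbb R$ by its boundary values. Consider (12) on $(-L,L)$ with
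$$w=K*V,\qquad h=\frac{1+J*V}{1+\kappa},\qquad U(-L)=1,\qquad U(L)=\theta.$$
Since $2a\le h\le1$, the constants $\theta$ and $1$ are a subsolution and a supersolution. So there is a solution with $\theta\le U\le1$, and it is positive in the interior.

This solution is unique. Indeed, with $E=\exp\int(c-w)/\varepsilon$, two solutions satisfy
$$\varepsilon\big(E\,(U_1'U_2-U_2'U_1)\big)'=(1+\kappa)E\,U_1U_2(U_1-U_2).$$
Integrating over a component of $\{U_1>U_2\}$ makes the left side nonpositive and the right side positive.

It is also nonincreasing. A component $(x_1,x_2)$ of $\{U'>0\}$ would have both endpoints in $(-L,L)$. Then (12) would give $U(x_1)\ge h(x_1)\ge h(x_2)\ge U(x_2)$, which is absurd.

Let $\Pi$ be the projection of $\mathbb R$ onto $[0,a]$. By uniqueness and $C^2$ estimates, the map
$$(V,\theta)\mapsto\big(U,\ \Pi(\theta+a-U(0))\big)$$
is continuous and compact. Schauder's theorem gives a fixed point $(U_L,\theta_L)$, and $U_L$ solves (3) on $(-L,L)$. Its $C^2([-L,L])$ norm is bounded independently of $L$.

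The case $U_L(0)<a$ would force $\theta_L=a$, contradicting $U_L\ge\theta_L$. So either $U_L(0)=a$, or else $U_L(0)>a$ and $\theta_L=0$.

**Step 2: the second alternative fails for large $L$.** Suppose it holds along a sequence $L\to\infty$. Integrating (3) from $x$ to $L$ gives
$$-\varepsilon U_L'+U_L\,K*U_L+\int_x^\infty f(U_L)=cU_L-\varepsilon U_L'(L)\ge cU_L. \tag{16}$$
As in Lemma 1, $U_L'<0$ on $(-L,L)$. So the inverse $X_L$ is regular and bounded, and $F_{X_L}\ge c$.

Any limit of $U_L(\cdot-L)$ is monotone, takes values in $[a,1]$, and solves (3) on $(0,\infty)$. It is therefore identically $1$. Hence $U_L'(-L^+)\to0$ and $K*U_L(-L)\to0$. Now (16) at $x=-L$ gives $R_{X_L}(1)\ge c-o(1)$, which exceeds $c^*$ for large $L$.

Let $Y$ be the minimizer from Theorem A. Since $c^*s|Y'(s)|\ge\varepsilon$ a.e., we have $Y(0^+)=+\infty$. So $X_L-Y\to-\infty$ at $0$, contradicting Lemma 2 with speed $c^*$.

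Thus $U_L(0)=a$ for large $L$. A subsequential limit is a monotone solution of (3) with $U(0)=a$, and hence a wave.

**Step 3: the remaining cases.** Let $\varepsilon\ge0$ and $c\ge c^*(\varepsilon)$. Put $\varepsilon_n=\varepsilon+n^{-2}$ and $c_n=c+3/n$. By (9), $c_n>c^*(\varepsilon_n)$. Take corresponding waves with $U_n(0)=1/2$.

By Helly's theorem and dominated convergence, a subsequence converges to a nonincreasing solution of (3). It is at least $1/2$ on $(-\infty,0)$ and at most $1/2$ on $(0,\infty)$, so it is a wave.

Together with Lemma 1, this proves the first assertion of Theorem B. ∎

## 7. Uniqueness and the minimal wave

Assume (M).

**Tails.** Let $U=U_X$ be a positive wave. By (11), $cU\ge Q\ge M_X/2$ for large $x$. Since $M_X'=-U$ and $U$ is monotone, both $M_X$ and $U$ decay exponentially. For $x>0$,
$$0\le w(x)\le G(x/2)+G(0)U(x/2),\qquad 0\le J*U(x)\le K(x/2)+\kappa U(x/2).$$
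So (12) has the form
$$\varepsilon U''+(c-w)U'+(1+q)U=0,\qquad \int_0^\infty x\,(|w|+|q|)\,dx<\infty,$$
with $w,q\to0$ at $+\infty$.

By the classical asymptotic integration theorems [9, Ch. X], such an equation has a fundamental system asymptotic, together with first derivatives, to the standard one for $w=q=0$. Positivity excludes nonreal characteristic roots. Hence $c\ge2\sqrt\varepsilon$ and
$$U\sim Cx^je^{-\lambda x},\qquad U'/U\to-\lambda,\qquad \varepsilon\lambda^2-c\lambda+1=0.$$
Here $C>0$, and $j=0$ unless the root is double, in which case $j\in\{0,1\}$. As $s\to0$, it follows that
$$X(s)=\tfrac1\lambda\big(\log\tfrac1s+j\log\log\tfrac1s\big)+\text{const}+o(1),\qquad s|X'(s)|\to\tfrac1\lambda,\qquad \frac{R_X(s)}s\to\tfrac1\lambda. \tag{17}$$
For a sharp wave, $X$ is constant near $0$.

**Uniqueness.** Let $X$ and $Y$ correspond to two waves of the same speed. By the above, $X-Y$ has a limit in $[-\infty,\infty]$ at $0$, and the function $A$ of Lemma 2 has the same limit. So $A$ attains its supremum or its infimum over $(0,1]$. After exchanging $X$ and $Y$ if necessary, Lemmas 1 and 2 show that $X-Y$ is constant. This proves part 1.

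For parts 2 and 3, let $c>2\sqrt\varepsilon$. This is automatic when $\varepsilon=0$, because $c=\int f(U)>0$. Call the wave *steep* if it is sharp (when $\varepsilon=0$), or if $\lambda$ is the larger root (when $\varepsilon>0$). In view of Lemma 1, it remains to show that the wave is steep exactly when $c=c^*$.

**A steep wave is minimal.** Suppose $X$ is steep and $\delta=c-c^*>0$. Let $Y$ correspond to the wave of speed $c^*$. Then $X-Y$ is bounded above near $0$. For $\varepsilon>0$ this follows from (17), since the larger root increases with $c$.

So $X-(Y+\delta X_0)\to-\infty$ at $0$, while $F_{Y+\delta X_0}\le c$ by (8). This contradicts Lemma 2.

**A wave that is not steep is not minimal.** Here (17) holds with $\varepsilon\lambda^2<1$ and $c=\varepsilon\lambda+1/\lambda$. Choose $\gamma<1$ close to $1$, so that $\varepsilon\lambda/\gamma+\gamma/\lambda<c$. Compress the tail by setting
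$$\tilde X=X(\delta)+\gamma\,(X-X(\delta))\ \text{ on }(0,\delta),\qquad \tilde X=X\ \text{ on }[\delta,1).$$

For $s<\delta$ we have $F_{\tilde X}(s)\le F_{\gamma X}(s)$. As $s\to0$, $W_{\gamma X}(s)\to0$, so (17) gives $F_{\gamma X}(s)\to\varepsilon\lambda/\gamma+\gamma/\lambda$. Thus $\sup_{(0,\delta)}F_{\tilde X}<c$ for small $\delta$.

For $s>\delta$, put $\sigma=\int_0^\delta(X-\tilde X)>0$. Then
$$R_{\tilde X}(s)\le R_X(s)-(1-2\delta)\sigma,\qquad W_{\tilde X}(s)\le W_X(s)+\sigma K\big(X(\delta)-X(s)\big).$$
For every $\eta\in(\delta,1)$,
$$\sup_{s>\delta}\,sK\big(X(\delta)-X(s)\big)\le\eta\|K\|_\infty+K\big(X(\delta)-X(\eta)\big).$$
Since $X(\delta)\to\infty$, this supremum tends to $0$ with $\delta$. Hence $F_{\tilde X}\le c-\sigma/2$ on $(\delta,1)$ for small $\delta$.

So $\operatorname{ess\,sup}F_{\tilde X}<c$, and $c>c^*$. Theorem B is proved. ∎

## 8. Proof of Theorem C

By [8, Prop. 1.6], there is a unique bounded classical solution, it satisfies $0<u\le1$, and $u(t)\to u_0$ in $L^1$ as $t\to0$. With $w=K*u$,
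$$u_t=\varepsilon u_{xx}-wu_x+u\big(1+J*u-(1+\kappa)u\big). \tag{18}$$
Viewed as a linear equation, this has bounded coefficients. So $u$ decays faster than any exponential in $x$, uniformly on bounded time intervals. By parabolic estimates its derivatives do too, locally uniformly in $t>0$. For $t\ge1/2$, the functions $u,u_t,u_x,u_{xx}$ are uniformly bounded and Hölder continuous. In particular, limits of space-time translates of $u$ solve (18).

### 8.1. The upper bound

Let $U$ be a wave of speed $c^*$, and put $\bar u=U(x-c^*t-\xi)$ and $\bar w=K*\bar u$. Define
$$m(t,x)=\int_x^\infty(u-\bar u)\,dy.$$
Since $u_0$ has compact support, we can fix $\xi$ so large that $m(0,\cdot)\le0$. Integrating (1) and using (5),
$$m_t=\varepsilon m_{xx}-\bar w\,m_x+u\,(J*m-\kappa m)+\int_x^\infty\big(f(u)-f(\bar u)\big)dy.$$
Concavity of $f$, monotonicity of $\bar u$ and integration by parts give
$$\int_x^\infty\big(f(u)-f(\bar u)\big)\le\int_x^\infty(1-2\bar u)(u-\bar u)=(1-2\bar u)\,m+2\int_x^\infty|\bar u_y|\,m\,dy.$$
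Since $\int_x^\infty|\bar u_y|=\bar u$, we get $m_t\le m$ at any global maximum point of $m(t,\cdot)$.

Uniformly on bounded time intervals, $m\to-\infty$ as $x\to-\infty$ and $m\to0$ as $x\to+\infty$. If $m$ were positive somewhere, $e^{-2t}m$ would attain a positive maximum on some strip $[0,T]\times\mathbb R$. At that point $2m\le m_t\le m$, which is impossible. Thus
$$\int_{c^*t+y}^\infty u(t,x)\,dx\le\int_{y-\xi}^\infty U\qquad(t\ge0,\ y\in\mathbb R). \tag{19}$$
The same argument applies to $u(t,-x)$. As $u_x$ is bounded for $t\ge1$, the second limit in Theorem C follows.

### 8.2. Two local facts

The next lemma adapts an idea of [8].

**Lemma 3.** There is $\gamma>0$ with the following property. For every $\theta>0$ there is $\delta>0$ such that, if $t_0\ge1$ and $u(t_0,x_0)\ge\theta$, then
$$u(t,x)\ge\delta\quad\text{whenever } |x-x_0|\le\gamma(t-t_0).$$

*Proof.* Suppose $t_n\ge1$ and $u(t_n,x_n)\to0$. By compactness and the strong maximum principle, $u(t_n,x_n+\cdot)\to0$ locally uniformly. Since $K\in L^1$, also $w(t_n,x_n)\to0$.

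Put $k=(8\varepsilon)^{-1/2}$ and $\gamma=1/(10k)$. By the previous paragraph, there is $\delta\le1/(2+2\kappa)$ such that $t\ge1$ and $u(t,x)\le\delta$ imply
$$|w(t,x)|\le\gamma,\qquad u(t,y)<\theta\ \text{ for }|y-x|\le\pi/(2k).$$
Let $\phi(y)=\cos^2(ky)$ for $|y|\le\pi/(2k)$, and $\phi=0$ elsewhere. Where $\phi>0$, we have $\varepsilon\phi''+\phi/2=1/4$ and $|\phi'|\le k$.

For $|\beta|\le\gamma$, the function $\delta\phi(x-x_0-\beta(t-t_0))$ lies strictly below $u$ at $t=t_0$. At a first contact point we would have $0<u\le\delta$, and (18) would give
$$0\ge\varepsilon\phi''+\tfrac12\phi-2\gamma|\phi'|\ge\tfrac14-\tfrac15.$$
So there is no contact, and the lemma follows. ∎

**Lemma 4.** If a limit of translates of $u$ is defined on $\mathbb R^2$ and has positive infimum $\iota$, then it is identically $1$.

*Proof.* After taking a further limit of translates, the infimum is attained. At that point (18) gives $0\ge\iota(1-\iota)$. ∎

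These two lemmas show that $u(t,\cdot)\to1$ locally uniformly as $t\to\infty$.

### 8.3. A time-dependent Benguria–Depassier inequality

For $\mu\in\mathcal P$ define
$$g(s)=\int_s^1\frac{\mu(r)}r\,dr,\qquad \Phi(s)=\int_0^sg,\qquad H(s)=\int_0^s\mu .$$
Then $\Phi(1)=1$ and $0\le\Phi(s)\le\min\{1,g(0)s\}$.

**Lemma 5.** $\displaystyle\liminf_{t\to\infty}\frac d{dt}\int\Phi(u)\,dx\ge2\Lambda(\mu)$.

*Proof.* For $0<\rho\le\infty$ set
$$I_\rho[v]=\int\Big(\varepsilon\frac{\mu(v)}v\,v_x^2+g(v)f(v)\Big)dx+\int_{0<z\le\rho}\!\int\big(v(x)-v(x+z)\big)\big(H(v(x))-H(v(x+z))\big)\,dx\,dJ(z).$$
All the integrands are nonnegative. Multiply (1) by $g(u)$ and integrate by parts. The drift contributes
$$\int H(u)\,w_x=\int H(u)(\kappa u-J*u).$$
Symmetrizing this term gives $\frac d{dt}\int\Phi(u)=I_\infty[u]\ge I_\rho[u]$.

*One transition layer.* Let $v:\mathbb R\to[0,1]$ be $C^1$, equal to $1$ near $-\infty$, and integrable near $+\infty$ with limit $0$. Define $X\in\mathcal X$ by
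$$X(s)=\int\big(\mathbf 1_{\{v>s\}}-\mathbf 1_{\{x<0\}}\big)dx.$$
On $(0,1)$, the measure $|dX|$ is the image of Lebesgue measure under $v$. By (6) and Fubini's theorem,
$$\int g(v)f(v)\,dx=\int gf\,|dX|=\int_0^1\frac{R_X}s\,\mu\,ds.$$

By Sard's theorem, almost every $s\in(0,1)$ is a regular value of $v$. For such $s$ the level set is finite and nonempty, and $|X'(s)|=\sum_{v(x)=s}1/|v'(x)|$. The coarea formula gives
$$\int\frac{\mu(v)}v\,v_x^2\,dx=\int_0^1\frac{\mu(s)}s\sum_{v(x)=s}|v'(x)|\,ds\ge\int_0^1\frac{\mu}{s|X'|}\,ds.$$

For the nonlocal term, the layer-cake formula gives, for $\alpha,\beta\in[0,1]$,
$$(\alpha-\beta)(H(\alpha)-H(\beta))\ge\int_0^1\!\!\int_0^1\mathbf 1_{\{\alpha>\max(r,s),\ \beta\le\min(r,s)\}}\,dr\,\mu(s)\,ds.$$
The set of $x$ with $v(x)>\max(r,s)$ and $v(x+z)\le\min(r,s)$ has measure at least the positive part of
$$\int\big(\mathbf 1_{\{v(x)>\max(r,s)\}}-\mathbf 1_{\{v(x+z)>\min(r,s)\}}\big)dx=z-|X(r)-X(s)|.$$
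Recall that $G(y)=\int_{z>0}(z-|y|)_+\,dJ$. So the nonlocal term is at least $\int W_X\mu-\tau_\rho$, where $\tau_\rho=\int_{z>\rho}z\,dJ$. Altogether,
$$I_\rho[v]\ge\int F_X\mu-\tau_\rho\ge\Lambda(\mu)-\tau_\rho. \tag{20}$$

*Two transition layers.* Fix $\rho\in[1,\infty)$. For large $t$ we have $u(t,\cdot)>\max\operatorname{supp}\mu$ on $[-\rho,\rho]$. Take a smooth cutoff $0\le\zeta\le1$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[0,\infty)$. Put
$$v_\pm(x)=1-\zeta(x)+\zeta(x)\,u(t,\pm x).$$
On $(-\infty,\rho]$ we have $\mu(v_\pm)=g(v_\pm)=0$ and $H(v_\pm)=1$. So only points and pairs of points in $(0,\infty)$ contribute to $I_\rho[v_\pm]$. By (20),
$$I_\rho[u(t)]\ge I_\rho[v_+]+I_\rho[v_-]\ge2\Lambda(\mu)-2\tau_\rho.$$
Let $t\to\infty$ and then $\rho\to\infty$. ∎

### 8.4. The lower bound

Fix $0\le c<c^*$. With $\gamma$ from Lemma 3, choose $0<\eta<c^*/6$ such that
$$c<c':=\frac{c^*}{1+6\eta/\gamma}.$$
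By Theorem A there is $\mu\in\mathcal P$ with $\Lambda(\mu)>c^*-\eta$. Put $\theta=1/(2g(0))$ and
$$B_t=\{x:\ |x|\le c^*t,\ u(t,x)<\theta\}.$$
On $B_t$ we have $\Phi(u)\le1/2$. By (19), the integral of $\Phi(u)$ over $|x|>c^*t$ is bounded. So for large $t$, Lemma 5 gives
$$2(c^*-\eta)t\le\int\Phi(u)\,dx\le2c^*t-\tfrac12|B_t|+C.$$
Hence $|B_t|\le5\eta t$ for large $t$.

For large $t_0$, every point of $[-c^*t_0,c^*t_0]$ is therefore within $6\eta t_0$ of a point where $u(t_0,\cdot)\ge\theta$. Apply Lemma 3 with $t=(1+6\eta/\gamma)t_0$. It gives $u(t,x)\ge\delta$ for all large $t$ and all $|x|\le c't$.

Finally, let $t_n\to\infty$ and $|x_n|\le ct_n$. Every limit of $u(t_n+\cdot,x_n+\cdot)$ is at least $\delta$ on $\mathbb R^2$, so it equals $1$ by Lemma 4. Theorem C is proved. ∎

## 9. Consequences and a complement

Write $c^*(\varepsilon,\chi,d)$ for the speed of (2). The minimal speed of the porous medium equation $u_t=\varepsilon u_{xx}+(uu_x)_x+f(u)$ is known to be (see [5])
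$$c_{\rm pm}(\varepsilon)=\begin{cases}1/\sqrt2+\sqrt2\,\varepsilon,&\varepsilon\le1/2,\\ 2\sqrt\varepsilon,&\varepsilon\ge1/2.\end{cases}$$

**Corollary D.**

1. The speed $c^*(\varepsilon,\chi,d)$ is continuous on $[0,\infty)\times(0,\infty)^2$, and nondecreasing in $\varepsilon$ and $\chi$. It exceeds the speed of the sharp hyperbolic wave by at most $2\sqrt\varepsilon$.
2. For every $\varepsilon_0\ge0$, $c^*(\varepsilon,1,d)\to c_{\rm pm}(\varepsilon_0)$ as $(\varepsilon,d)\to(\varepsilon_0,0)$.
3. For $\varepsilon=1$ and every $d>0$ there is $\chi_*(d)\in(0,\infty)$ such that the spreading speed equals $2$ for $\chi\le\chi_*(d)$ and exceeds $2$ for $\chi>\chi_*(d)$.

*Proof.* (1) By its definition, $c^*$ is nondecreasing in $G$ and $1$-Lipschitz in $G$ for the uniform norm. Here $G(x)=\frac{\chi}{2\sqrt d}e^{-|x|/\sqrt d}$. Combine this with (9) and Theorem B.

(2) Along $\varepsilon>0$, the inequality $\liminf c^*\ge c_{\rm pm}(\varepsilon_0)$ is [5, Thm 2.1(i)]. It extends to $\varepsilon=0$ by (9).

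For the upper bound, take $a>\varepsilon_0$, $0<\beta\le\sqrt2$, and $X$ with $|X'(s)|=\beta(a+s)/f(s)$. Then $U_X'$ is bounded and uniformly continuous. As $d\to0$, $G$ is an approximate identity, so $W_X=(G*|U_X'|)\circ X\to1/|X'|$ uniformly. Hence
$$\limsup c^*\le\sup_{0<s<1}\Big[\frac{(\varepsilon_0+s)(1-s)}{\beta(a+s)}+\beta\Big(a+\frac s2\Big)\Big]\le\frac1\beta+\beta a.$$
Let $a\downarrow\varepsilon_0$ and minimize over $\beta\le\sqrt2$.

(3) We have $c^*\ge2$ by Section 7. For fixed $d$ and small $\chi$, a wave of speed $2$ exists [10, Thm 1.4]. By scaling and part 2,
$$c^*(1,\chi,d)=\sqrt\chi\;c^*(1/\chi,1,d/\chi)\sim\sqrt{\chi/2}\qquad(\chi\to\infty).$$
Monotonicity and continuity finish the proof. ∎

For attractive kernels and $\varepsilon=1$, Hamel and Henderson proved that $\liminf_{t\to\infty}\inf_{|x|<ct}u>0$ for all $0<c<2$ [8, Thm 1.1]. They conjectured that $2$ is the exact speed. For the Keller–Segel kernel, this was proved in [12] under a smallness condition on the attraction. No such condition is needed.

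**Proposition E.** Let $u$ be a bounded classical solution of (1) with $\varepsilon=1$ and $K$ replaced by $-K$, with data as in Theorem C. Then
$$\lim_{y\to\infty}\ \sup_{t\ge1}\ \sup_{|x|\ge2t+y}u(t,x)=0.$$

*Proof.* The decay and regularity statements at the start of Section 8 still hold. Using $f(u)\le u$ and the oddness of $K$,
$$\frac d{dt}\int e^xu\,dx\le2\int e^xu\,dx-\frac12\iint(e^x-e^z)K(x-z)\,u(t,x)u(t,z)\,dx\,dz.$$
The double integral is nonnegative. So $\int e^xu\le Ce^{2t}$, and $\int_{2t+y}^\infty u\le Ce^{-y}$. Reflection and the bound on $u_x$ give the claim. ∎
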